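\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGaL}{{\rm P\Gamma L}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Gst}{G_{\rm st}}

\begin{document}

\title{Non-standard cyclic difference sets and automorphisms of cyclic symmetric designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a difference set in a cyclic group $C$. The translations of $C$ and the multipliers of $D$ are automorphisms of the symmetric design formed by the translates of $D$. If they generate the full automorphism group, we call $D$ {\em standard}. We determine the full automorphism group for every non-trivial cyclic difference set. It is the product of the standard group and a number of commuting quasisimple groups. Each of these is either $\PSL(2,11)$ or a group $\SL(m,Q)$ acting through the $\F_Q$-linear maps of a field whose multiplicative group is mapped into $C$. Accordingly, $D$ is non-standard precisely when it is an ``extension'', in an explicit sense, of a Singer difference set or of the $(11,5,2)$ difference set. For the parameters of ${\rm PG}(d-1,q)$ with $q$ odd or $q^d$ a square, we deduce that the non-standard difference sets are exactly the Gordon--Mills--Welch difference sets and their complements. The proof depends on the classification of finite simple groups.
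\end{abstract}

\section{Introduction}
A basic question about a cyclic difference set is to find the full automorphism group of its symmetric design. This group always contains the translations and the multipliers. We call the difference set {\em standard\/} if these generate the whole group, and {\em non-standard\/} otherwise. The Singer difference sets, the difference sets of Gordon, Mills and Welch (GMW) \cite{gmw}, and the $(11,5,2)$ difference set are non-standard.

The question has been answered for several special classes. Ott \cite{ott} proved that a non-standard planar difference set gives a Desarguesian plane. Kantor \cite{ka85} classified the doubly transitive symmetric designs, which by a theorem of Burnside also settles the case of a group of prime order. Jackson and Wild \cite{jw} studied the linear groups acting on GMW designs, and Kantor \cite{ka01} determined the full groups of these designs. To our knowledge, no description was available for arbitrary parameters.

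A similar question arises in coding theory. Hollmann \cite{hol} identified the automorphisms of an irreducible cyclic code with the linear maps that permute an orbit of a cyclic group. He used the subgroup structure of $\PGL(2,q)$ to show that in dimension two, apart from one imprimitive family, the exceptional codes arise from a full linear group by ``lifting'' and ``extension''. All dimensions have since been treated in \cite{fhlx}. We borrow from \cite{hol} the terminology, including ``extension'' for an analogous construction, and our proof resembles the linearization there in two places. First, certain $p$-groups of automorphisms of the design are themselves cyclic codes, and the orbit formed by their columns shows that these codes are trivial. Second, with one exception, the non-solvable part of the group consists of linear maps on finite fields.

The outcome is a description of the automorphism group of every cyclic difference set, together with a normal form for the non-standard ones. The normal form allows for certain ``proper'' extensions, of which we know no example. We exclude them for the classical parameters, apart from one case in characteristic two, but not in general.

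The paper is organized as follows. Section~\ref{Snot} fixes notation and recalls the results that we use. Section~\ref{Sdiff} contains two counting lemmas, and Section~\ref{Scode} deals with solvable groups of automorphisms. Extensions are introduced in Section~\ref{Sext}, and the known examples are listed in Section~\ref{Sknown}. We prove the main theorem in Section~\ref{Sclass}, apply it to the classical parameters in Section~\ref{Spar}, and close with a discussion in Section~\ref{Sdis}.

\section{Notation and preliminaries}\label{Snot}
Throughout, $C$ is a cyclic group of order $v$, written multiplicatively, with Sylow $p$-subgroup $C_p$ and $p$-complement $C_{p'}$. We let $D\subseteq C$ be a $(v,k,\lambda)$ difference set with $2\le k\le v-2$. Its {\em order\/} is $n=k-\lambda\ge2$. We have
\begin{equation}\label{Ebasic}
k(v-k)=n(v-1),\qquad |\chi(D)|^2=n
\end{equation}
for every non-trivial character $\chi$ of $C$, and the second property characterizes difference sets \cite{bjl}. It follows that $4n\le v+1$, that $k\le 2n-1$ if $k\le v/2$, and that $n$ is a square if $v$ is even.

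The {\em points\/} are the elements of $C$ and the {\em blocks\/} are the $v$ translates $Dc$. Distinct blocks have a symmetric difference of size $2n$. We write $G$ for the group of all permutations of $C$ that map blocks to blocks. It does not change if $D$ is replaced by a translate or by its complement. We regard $C$ as the subgroup of translations in $G$. A {\em multiplier\/} is an automorphism of $C$ that lies in $G$. The normalizer $\Gst$ of $C$ in $G$ is generated by $C$ and the multipliers, so it is solvable, and $D$ is standard if $G=\Gst$.

Since the incidence matrix is invertible, $G$ has equivalent permutation representations on points and on blocks. This has two consequences. If $X\le G$ is normalized by $C$, then its point orbits are the cosets of a subgroup $H\le C$; counting orbits shows that its block orbits are those of $H$ as well. If $X$ centralizes $K\le C$, then $X$ has the same permutation character on the cosets of $K$ as on the $K$-orbits of blocks.

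We write $X'$ and $Z(X)$ for the commutator subgroup and the centre of a finite group $X$. A {\em component\/} of $X$ is a subnormal quasisimple subgroup. Distinct components commute. If $\mathcal E$ is their product and $F$ is the Fitting subgroup, then the centralizer of $\mathcal EF$ in $X$ is $Z(F)$. An automorphism of a quasisimple group $L$ that is trivial on $L/Z(L)$ is trivial. By transfer, $S\cap X'\cap Z(X)\le S'$ for a Sylow subgroup $S$ of $X$. For these facts, see \cite{isa}. Schur multipliers and subgroups of small simple groups are taken from \cite{atlas}.

The next result rests on the classification of finite simple groups. We count $A_5$ of degree 5 as $\PSL(2,4)$.

\begin{theorem}[Jones \cite{jones}]\label{Tjones}
Let $X$ be a non-solvable primitive group of degree $M$ with a regular cyclic subgroup $H$. Then the socle $T$ of $X$ is simple and doubly transitive. It is $A_M$ with $M\ge6$, or $\PSL(2,11)$ or $M_{11}$ with $M=11$, or $M_{23}$ with $M=23$, or $\PSL(m,Q)$ acting on the $M=(Q^m-1)/(Q-1)$ points of a projective space. In the last case, $H$ is a Singer subgroup of $\PGL(m,Q)$, except possibly when $X=\PGaL(2,8)$.
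\end{theorem}

We also need a variant of \cite[Lemma 2.2]{mp}.

\begin{lemma}\label{Lself}
In Theorem~\ref{Tjones}, $H$ is its own centralizer in $\Aut(T)$.
\end{lemma}
\begin{IEEEproof}
An automorphism that preserves the class of point stabilizers is induced by a permutation, and $H$ is self-centralizing in the symmetric group. Other automorphisms exist in three cases. For $A_6$, they move the 6-cycles to another class. For $\PSL(2,11)$, a subgroup of order 11 is self-centralizing in $\PGL(2,11)$.

Let $T=\PSL(m,Q)$ with $m\ge3$, in characteristic $p$. The normalizer of $H$ is generated by $H$, the map $x\mapsto x^p$, and the polarity of the trace form, which inverts $H$. So a duality centralizing $H$ would give $M\mid p^i+1$ for some $p^i<Q^m$. Since $p$ has order $\log_pQ^m$ modulo $M$, we get $p^i\in\{1,Q^{m/2}\}$. But $M>Q^{m/2}+1$.
\end{IEEEproof}

\section{Symmetric differences of blocks}\label{Sdiff}
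In this section, we show that two blocks cannot agree on too regular a set.

\begin{lemma}\label{Ldiff}
The symmetric difference of two distinct blocks is not contained in a coset of a proper subgroup of $C$.
\end{lemma}
\begin{IEEEproof}
Suppose that it is. We may assume that $k\le v/2$ and that $D\triangle Dg\subseteq H$, where $g\neq1$ and $H$ has prime index $u$. Put $k_0=|D\cap H|$. As $D\setminus Dg$ has $n$ elements, summing over the characters of $C/H$ gives
\[ n\le k_0\le \bigl(k+(u-1)\sqrt n\bigr)/u. \]
If $u\ge3$, then $3n\le 2n-1+2\sqrt n$, which is impossible for $n\ge2$. So $u=2$, $n=s^2$ with $s\ge2$, and $0<2n-k\le s$. By (\ref{Ebasic}),
\[ v-4n=\bigl((2n-k)^2-n\bigr)/\lambda\le0. \]
Since $v$ is even and $4n\le v+1$, we get $v=4n$, $k=2n-s$ and $k_0=n=|H|/2$.

The sets $D$ and $Dg$ agree outside $H$. If $g\notin H$, they have $n-s$ and $n$ elements there, so $g\in H$. Put $\epsilon(x)=1$ for $x\in D$ and $\epsilon(x)=-1$ otherwise. Since $D\setminus Dg=D\cap H$, we have $\epsilon(xg)=-\epsilon(x)$ on $H$, while $\epsilon(xg)=\epsilon(x)$ off $H$. Hence $Dg^2=D$ and $g^2=1$.

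For $h\ne1$ we have $\sum_{x\in C}\epsilon(x)\epsilon(xh)=v-4n=0$. Subtracting this relation for $hg$ from that for $h$ gives $\sum_{x\in H}\epsilon(x)\epsilon(xh)=0$ for $h\in H\setminus\{1,g\}$. Let $H=\langle y\rangle$ and $a_i=\epsilon(y^i)$, so that $a_{i+n}=-a_i$. Then
\[ \sum_{i=0}^{n-1}a_ia_{i+j}=0\qquad(j=1,2). \]
A familiar parity argument now applies. The $n$ terms have product $(-1)^j$, and exactly half of them equal $-1$. So $(-1)^j=(-1)^{n/2}$ for both values of $j$, a contradiction.
\end{IEEEproof}

We use this lemma in two ways. An element $g\ne1$ of $G$ moves some block $B$, and it moves every point of $B\triangle g(B)$. So its support is not contained in a coset of a proper subgroup. Also, if $K<C$ and a block is invariant under $z\in K$ outside one coset of $K$, then $z=1$.

\begin{lemma}\label{Lflat}
Let $C=HK$, where $K$ has index $M\ge5$, and let $\omega$ be a coset of $K$. Then $D$ is not a union of a subset of $\omega$ and of sets of the form $Hc\setminus\omega$.
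\end{lemma}
\begin{IEEEproof}
Suppose that it is. We may take $\omega=K$ and $k\le v/2$. The set $D\setminus K$ is invariant under $H\cap K$, so $C=H\times K$ by Lemma~\ref{Ldiff}. Thus $D=E_0\cup(H\setminus\{1\})E_1$ with $E_0,E_1\subseteq K$.

Comparing $D$ with $Dh$ for $1\ne h\in H$ gives $n=|E_0\triangle E_1|\le v/5$. A character of $H$ gives $|E_0|-|E_1|=\pm s$, where $s^2=n$. So $k=M|E_1|\pm s$, and
\[ n\le|E_0|+|E_1|\le s+\frac{2(k-s)}{M}\le\frac{4n-2+3s}{5}. \]
This forces $s=2$ and $k=7$. Then $v=15<5n$, a contradiction.
\end{IEEEproof}

\section{Automorphisms and cyclic codes}\label{Scode}
Let $p\mid v$ be prime, and let $P\le C$ have order $p$. A group that acts on each coset of $P$ by translations is a linear code over $\F_p$, with one coordinate for each coset. It is a cyclic code if it is normalized by $C$. As in \cite{hol}, we study the linear action of $C$ on the columns of this code.

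\begin{lemma}\label{Lcode}
Let $A\le G$ be an elementary abelian $p$-group that contains $P$, is normalized by $C$, and has the cosets of $P$ as its orbits. Then $A=P$.
\end{lemma}
\begin{IEEEproof}
For a point $x$, define the {\em column\/} $\ell_x\in{\rm Hom}(A,P)$ by $a(x)=\ell_x(a)x$. Then $\ell_{cx}(a)=\ell_x(c^{-1}ac)$ for $c\in C$. So the columns form one orbit of $C$ on the vector space ${\rm Hom}(A,P)$, and the fibres of $x\mapsto\ell_x$ are the cosets of a subgroup $H\ge P$. If $A\ne P$, then $H\neq C$.

The block orbits of $A$ are those of $P$, so we may define $\ell\in{\rm Hom}(A,P)$ by $a(D)=D\ell(a)$. Both $\ell$ and $\ell_x$ are the identity on $P$. Hence, if $\ell_x\ne\ell$, some $a\in A$ fixes $D$ and moves $x$, and then $D$ contains or misses $xP$. For $1\ne z\in P$, it follows that $D\triangle Dz\subseteq\{x:\ell_x=\ell\}$. This set is empty or a coset of $H$, so $H=C$ by Lemma~\ref{Ldiff}.
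\end{IEEEproof}

\begin{theorem}\label{Tp}
Let $p$ be any prime, and let $S\le G$ be a $p$-group that contains $C_p$ and is normalized by $C$. Then either $S=C_p$, or $p=2$, $8\mid v$, and $S=C_2\langle\tau\rangle$ is dihedral or semidihedral, where $\tau$ is a multiplier of order 2 that is trivial on $C_{2'}$. In both cases, $C_p$ is the only cyclic subgroup of its order in $S$.
\end{theorem}
\begin{IEEEproof}
The orbits of $S$ are the cosets of $C_p$, so we may assume that $p\mid v$. The centralizer $S_0$ of $C_p$ in $S$ acts on each orbit by translations. It is therefore abelian, of exponent $|C_p|$. By Lemma~\ref{Lcode}, its elements of order dividing $p$ form $P$. So $S_0=C_p$.

Let $S_1$ be the normalizer of $C_p$ in $S$. Then $[S_1,C]\le S_0$, so $S_1$ normalizes $C$. Hence $S_1=C_p\Gamma$, where the stabilizer $\Gamma$ of the point 1 is a $p$-group of multipliers. These fix every coset of $C_p$, so they are trivial on $C_{p'}$.

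If $p^2\mid v$, then $\Gamma$ does not contain $\mu:x\mapsto x^{1+v/p}$, since $P\langle\mu\rangle$ would contradict Lemma~\ref{Lcode}. By the structure of $\Aut(C_p)$, either $\Gamma=1$, or $|C_p|=2^a\ge8$ and $\Gamma$ is generated by the power $-1$ or $-1+2^{a-1}$ on $C_2$. Thus $S_1$ has the form stated for $S$. In particular $C_p$ is characteristic in $S_1$. So $S_1$ is self-normalizing in the $p$-group $S$, and $S=S_1$.
\end{IEEEproof}

Recall that a normal subgroup of a dihedral or semidihedral 2-group of order at least 16 either lies in the cyclic maximal subgroup, or is non-abelian of index at most 2. Its automorphism group is a 2-group, except for the quaternion group of order 8, whose automorphism group is $S_4$.

\begin{theorem}\label{Tsolv}
Let $C\le X\le G$ with $X$ solvable. Then $C$ is normal in $X$, and no other $G$-conjugate of $C$ lies in $X$.
\end{theorem}
\begin{IEEEproof}
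Let $F$ be the Fitting subgroup of $X$, let $O$ be its Sylow 2-subgroup, and put $S=OC_2$. By Theorem~\ref{Tp}, the odd part of $F$ lies in $C$, and $C_{2'}$ centralizes $S$. So $C_{2'}$ centralizes $F$, and $F=O\times C_{2'}$. Let $Y$ be the centralizer of $C_{2'}$ in $X$. It is normal in $X$ and contains $S$, and $Y/Z(F)$ embeds in $\Aut(O)$. If $Y/Z(F)$ is a 2-group, then $Y$ is nilpotent. In that case $Y=F$ and $S=O$, so $C$ is normal in $X$.

Otherwise $O$ is quaternion of order 8 and $S$ is semidihedral of order 16. Write $C_2=\langle y\rangle$ and $z=y^4$, so that $\tau(y)=y^3$. The group $K=Z(F)=\langle z\rangle C_{2'}$ is central in $Y$, and $Y/K\cong S_4$. On the four cosets of $K$, and on the four $K$-orbits of blocks, $C$ induces a 4-cycle. So both actions of $S_4$ are the natural one.

Let $J$ be the stabilizer in $Y$ of the coset $K$. After translating $D$, we have $g(D)=D\eta(g)$ for $g\in J$, with a homomorphism $\eta:J\to K$. Some $t\in J'$ permutes the other three cosets cyclically, and $t(D)=D$. The involution $\tau\in J$ fixes $K$ pointwise and acts on $y^2K$ as $z$.

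If $\eta(\tau)=1$, then $D\cap y^2K$ is invariant under $z$. Applying $t$, so is $D\setminus K$, contrary to Lemma~\ref{Ldiff}. Hence $\eta(\tau)=z$, and $D\cap K$ is invariant under $z$. Put
\[ e_i=|D\cap y^iC_{2'}|-|D\cap y^{i+4}C_{2'}|\qquad(0\le i\le3). \]
Then $e_0=0$, and $t$ shows that $|e_1|=|e_2|=|e_3|$. Averaging $|\chi(D)|^2$ over the four characters of order 8 gives $n=3e_1^2$. But $v$ is even, so $n$ is a square. This proves that $C$ is normal.

Finally, a conjugate $\tilde C\le X$ of $C$ is also normal in $X$. Theorem~\ref{Tp}, applied to $C_p\tilde C_p$, gives $\tilde C_p=C_p$ for all $p$.
\end{IEEEproof}

\section{Linear maps and extension}\label{Sext}
We now describe two sources of non-standard automorphisms. Let $Q$ be a prime power and let $m\ge2$, with $(m,Q)\ne(2,2),(2,3)$. Put $V=\F_{Q^m}$ and $M=(Q^m-1)/(Q-1)$, and let $\Tr$ be the trace from $V$ to $\F_Q$.

A {\em Singer pair\/} $(\psi,K)$ consists of a homomorphism $\psi:V^*\to C$ and a subgroup $K\le C$ of index $M$, such that $\psi^{-1}(K)=\F_Q^*$. We put $W=\psi(\F_Q^*)$. Every point has the form $\psi(x)z$ with $z\in K$, and the cosets of $K$ correspond to the points of the projective space of $V$. Each $\F_Q$-linear map $g\in\GL(V)$ induces a well-defined permutation
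\begin{equation}\label{Ehat}
\hat g:\psi(x)z\mapsto\psi(gx)z
\end{equation}
of $C$ that commutes with $K$. Multiplication by $y\in V^*$ induces the translation $\psi(y)$.

For $i=0,1$, let $R_i=\{x\in V^*:\Tr(x)=i\}$. We say that $D$ is a {\em Singer extension}, with respect to $(\psi,K)$, if some translate of $D$ equals
\begin{equation}\label{Eext}
\psi(R_1)E_1\cup\psi(R_0)E_0,
\end{equation}
where $E_0,E_1\subseteq K$ and $E_0W=E_0$. For GMW designs, the action (\ref{Ehat}) appears in \cite{jw,ka01}.

\begin{theorem}\label{Tlin}
Let $(\psi,K)$ be a Singer pair. Then $\hat g\in G$ for all $g\in\GL(V)$ if and only if $D$ is a Singer extension with respect to $(\psi,K)$.
\end{theorem}
\begin{IEEEproof}
The translates of (\ref{Eext}) are obtained by replacing $\Tr$ by an arbitrary non-zero linear form and multiplying by an element of $K$. So they are permuted by every $\hat g$.

Conversely, suppose that all $\hat g$ lie in $G$. Let $J\le\GL(V)$ be the stabilizer of the $K$-orbit of $D$; it has index $M$. The permutation character on the $K$-orbits of blocks is that of the doubly transitive action on projective points. So $J$ has two orbits on projective points. It also contains a Sylow subgroup for the characteristic, which is transitive on the complement of a hyperplane. Hence one of the two orbits spans a proper $J$-invariant subspace $U$. There are at most $M$ subspaces of dimension $\dim U$. So $U$ is a projective point or a hyperplane, and $J$ is its full stabilizer.

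Define the homomorphism $\eta:J\to K$ by $\hat g(D)=D\eta(g)$, and put $E(x)=\{z\in K:\psi(x)z\in D\}$. Then
\begin{equation}\label{Eeta}
E(gx)\eta(g)=E(x)\qquad(g\in J,\ x\in V^*).
\end{equation}
If $\dim U=1$ and $m\ge3$, then $J'$ is transitive on $V\setminus U$. So $E(x)$ is constant there, contrary to Lemma~\ref{Lflat} with $H=\psi(V^*)$. Thus $U$ is a hyperplane, and after translating $D$ we have $U=\ker\Tr$.

Let $J_1\cong{\rm AGL}(m-1,Q)$ be the stabilizer of the form $\Tr$, and let $g\in J_1$. The group $J_1'$ is transitive on $R_1$, and also on $R_0$ if $m\ge3$. So (\ref{Eeta}) gives $E(x)\eta(g)=E(x)$ on these sets. Hence $D$ is invariant under $\eta(g)$ if $m\ge3$, and invariant outside the single coset $\psi(R_0)K$ if $m=2$. In both cases $\eta(g)=1$, by Lemma~\ref{Ldiff}.

Since $J_1$ is transitive on each $R_i$, the set $E(x)$ has a constant value $E_i$ on $R_i$. Taking scalar maps in (\ref{Eeta}) gives $E_0W=E_0$.
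\end{IEEEproof}

For the second construction, let $C=H\times K$ with $|H|=11$, and let $\Pi$ be an $(11,5,2)$ difference set in $H$. We say that $D$ is a {\em Paley extension\/} if
\begin{equation}\label{Epaley}
D=\Pi E_1\cup(H\setminus\Pi)E_0
\end{equation}
with $E_0,E_1\subseteq K$, and we then put $W=1$. The automorphism group $\PSL(2,11)$ of the design of $\Pi$ acts on $C$ through the factor $H$, and it permutes the translates of $D$.

The {\em group of the extension\/} is this $\PSL(2,11)$ for a Paley extension, and $\{\hat g:g\in\SL(V)\}$ for a Singer extension. It is a quasisimple subgroup of $G$. We call an extension {\em proper\/} if $K\ne W$. The complement of an extension is an extension of the same kind.

It is easy to say when (\ref{Eext}) is a difference set. Let $\chi$ be a non-trivial character of $V^*$. It is well known that $|\chi(R_1)|^2=Q^{m-1}$ and $\chi(R_0)=0$ if $\chi$ is non-trivial on $\F_Q^*$. Otherwise, $|\chi(R_1)|^2=Q^{m-2}$ and $\chi(R_0)=-(Q-1)\chi(R_1)$; see \cite{bjl}. Put $\theta=(Q^{m-1}-1)/(Q-1)$. By (\ref{Ebasic}), the set (\ref{Eext}) is a difference set of order $n$ if and only if
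\begin{align}
Q^{m-1}|\chi(E_1)|^2&=n,\label{E1}\\
Q^{m-2}|\chi(E_0)-\chi(E_1)|^2&=n,\label{E2}\\
|Q^{m-1}\chi(E_1)+\theta\chi(E_0)|^2&=n.\label{E3}
\end{align}
Here $\chi$ runs through the characters of $K$ that are non-trivial on $W$ in (\ref{E1}), through all characters of $K/W$ in (\ref{E2}), and through the non-trivial characters of $K/W$ in (\ref{E3}).

\section{Known non-standard difference sets and their groups}\label{Sknown}
Up to translation and complementation, the extensions that are not proper are the following.

1) The Singer difference sets $\psi(R_1)$, where $K=1$ and $m\ge3$. Here $G=\PGaL(m,Q)$.

2) The sets $\psi(R_1)E_1$, where $K=W\ne1$. By (\ref{E1}) and (\ref{E2}), $E_1$ can be any difference set in $W$ of order $|E_1|^2/Q$, possibly a trivial one. This is the construction of \cite{gmw}; for the groups, see \cite{ka01}.

3) The $(11,5,2)$ difference set, with $G=\PSL(2,11)$.

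We refer to translates of the sets in 1) and 2) as {\em GMW difference sets}. We know of no non-standard cyclic difference set outside this list.

\section{Classification}\label{Sclass}
Our main result is the following.

\begin{theorem}\label{Tmain}
Let $D$ be a non-trivial cyclic difference set. Then
\[ G=L_1\cdots L_r\,\Gst\qquad(r\ge0), \]
where the $L_i$ are the components of $G$. Each $L_i$ is the group of a representation of $D$ as a Singer extension or as a Paley extension. If one of these extensions is not proper, then $r=1$. In particular, the following are equivalent:

1) $D$ is non-standard;

2) $G$ is not solvable;

3) $D$ is a Singer extension or a Paley extension.
\end{theorem}

Steps 1, 2 and 5 of the proof have counterparts in the work of Muzychuk \cite{muz} and of Muzychuk and Ponomarenko \cite{mp} on arbitrary groups with a regular cyclic subgroup.

\begin{IEEEproof}
The implications 3) $\Rightarrow$ 2) $\Rightarrow$ 1) are clear from Section~\ref{Sext}, and 1) $\Rightarrow$ 3) follows from the other assertions. In Steps 1--4, $L$ is a component of $G$.

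1. ($C$ normalizes $L$) Let $\tilde L$ be the product of the $C$-conjugates of $L$. Its orbits are the cosets of a subgroup $H\ne1$ of $C$. The group $\tilde LH$ acts on the set $H$, and it acts primitively on the cosets in $H$ of some subgroup $W<H$. Put $M=|H:W|$. The image of $\tilde L$ is perfect and transitive, so Theorem~\ref{Tjones} applies; let $T$ be the socle.

Exactly one conjugate $L^*$ of $L$ has a non-trivial image, and this image is $T\cong L^*/Z(L^*)$. So $H$ normalizes $L^*$. Since $W$ acts trivially on $H/W$, it centralizes $L^*/Z(L^*)$, and hence $L^*$. As $C$ is abelian, $W$ centralizes all conjugates of $L$.

Any other conjugate fixes each coset of $W$ in $H$, and commutes there with the regular abelian group $W$. Being perfect, it acts trivially on $H$. It follows that the supports of the conjugates form a $C$-invariant partition of $C$, so they are the cosets of a subgroup. By Lemma~\ref{Ldiff} there is only one conjugate, and $\tilde L=L$.

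2. (The centralizer) Let $K$ be the centralizer of $L$ in $C$. The image of $C$ in $\Aut(T)$ is abelian and contains $H/W$. By Lemma~\ref{Lself}, $C=HK$ and $H\cap K=W$. So $L$ acts as $T$ on the $M$ cosets of $K$. The abelian group $Z(L)$ is normalized by $C$. By Theorem~\ref{Tp} and the remark after it, $Z(L)\le C$, and so $Z(L)\le K$.

Let $L_K$ be the stabilizer of the coset $K$. It acts on $K$ by $g(z)=\phi(g)z$, where $\phi:L_K\to W$ is a surjective homomorphism. As $\phi$ is injective on $Z(L)$, we have $Z(L)\cap L_K'=1$. By transfer, every prime divisor of $|Z(L)|$ divides $M$.

Let $J$ be the stabilizer in $L$ of the $K$-orbit of $D$. It has index $M$, and it gives the same permutation character as $L_K$. It acts on this orbit through a homomorphism to $K$, so $J'$ fixes $D$. We shall use the following observation.

$(*)$ {\em If $J$ is conjugate to $L_K$, then $L_K'$ is not transitive on $H\setminus K$.}

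Indeed, after translating $D$ we have $J=L_K$. If $L_K'$ is transitive on $H\setminus K$, then it is transitive on $Hz\setminus K$ for every $z\in K$, contrary to Lemma~\ref{Lflat}.

3. (Non-linear socles) Suppose that $T$ is $A_M$ with $M\ge6$, or $M_{23}$, or $\PSL(2,11)$ of degree 11. Then $L_K/Z(L)$ is perfect, so $L_K=L_K'\times Z(L)$ and $W=Z(L)$.

We claim that $Z(L)=1$. For $M_{23}$ and $\PSL(2,11)$, the Schur multiplier has order prime to $M$. The double cover of $A_M$ does not split over $A_{M-1}$. This leaves only $L=3.A_6$, whose centre is inverted by the odd permutations. But $C$ induces a 6-cycle and centralizes $Z(L)$. The claim follows.

Thus $C=H\times K$, and $L$ acts through the factor $H$. The group $L_K=L_K'$ is transitive on $H\setminus K$, so $J$ is not conjugate to $L_K$, by $(*)$. A second class of subgroups of index $M$ exists only for $A_6$, where it gives a different character, and for $\PSL(2,11)$. In the latter case $J\cong A_5$ is perfect and so fixes $D$. Its orbits on $H$ are a block $\Pi$ of an $L$-invariant $(11,5,2)$ design and the complement of $\Pi$. Hence $D$ is a Paley extension with group $L$.

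If $T=M_{11}$, then $L=T$, $L_K'=A_6$ and $|W|\le2$, and there is one class of subgroups of index 11. The group $A_6$ is transitive on $H\setminus K$, because $M_{11}$ has subdegrees $1,1,20$ on the cosets of $A_6$. This contradicts $(*)$.

4. (Linearization) Now let $T=\PSL(m,Q)$, in characteristic $p$. Since $p\nmid M$, we have $p\nmid|Z(L)|$. The $p'$-part of the Schur multiplier of $T$ is the centre of $\SL(m,Q)$. So $L$ is a quotient of $\SL(V)$, where $V$ has dimension $m$ over $\F_Q$. We choose $V$ so that $L_K$ is the image of the stabilizer of a projective point $\langle x_0\rangle$. Unless $(m,Q)=(3,2)$, the abelianization of this stabilizer is $\F_Q^*$, given by the eigenvalue on $x_0$.

If $(m,Q)=(3,2)$, then $L_K=S_4$, and we claim that $W=1$. Otherwise $|W|=2$ and $v$ is even. The subdegrees of $L$ on the cosets of $L_K'=A_4$ are $1,1,12$. So by $(*)$, $J$ is the stabilizer of a line. Then $D$ meets the three cosets of $K$ on this line in $a$ points each, and the other four in $b$ points each, for certain $a,b$. A character of $C/K$ gives $n=2(a-b)^2$, which is not a square. This proves the claim.

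In all cases, therefore, $\phi$ is a function $\phi_0$ of the eigenvalue on $x_0$. For $g\in\SL(V)$ and $z\in K$, we may now define $\beta(gx_0,z)=g(z)$. The map $\beta$ sends $(V\setminus\{0\})\times K$ onto $C$, and
\[ \beta(\alpha x,z)=\beta(x,\phi_0(\alpha)z)\qquad(\alpha\in\F_Q^*). \]
By counting, there are no other coincidences. So $\GL(V)$ acts on $C$ by $\beta(x,z)\mapsto\beta(gx,z)$. This action extends that of $\SL(V)$ and commutes with $K$.

Next, $C$ induces a Singer subgroup on the projective points. By Theorem~\ref{Tjones}, the only alternative is that $L=\SL(2,8)$ and some $c\in C$ involves a non-trivial field automorphism. Choose $g\in L$ such that $gc$ fixes the coset $K$. As $gc$ commutes with $K$, conjugation by $gc$ preserves $\phi$. So $\phi_0(\alpha^2)=\phi_0(\alpha)$ on $\F_8^*$, and $W=1$. Then $L_K'$ is transitive on the eight points of $H\setminus K$. There is one class of subgroups of index 9, so this contradicts $(*)$.

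We may thus identify $V$ with $\F_{Q^m}$, and $x_0$ with 1, in such a way that multiplication by any $y\in V^*$ permutes the cosets of $K$ as some $c\in C$ does. Let $\hat y$ be the permutation of $C$ induced by $y$. Then $c^{-1}\hat y$ normalizes $L$ and fixes every coset of $K$. So it centralizes $T$, and hence $L$. It also centralizes $K$. Since $LK$ is transitive, $c^{-1}\hat y$ is a translation by an element of $K$.

Therefore $\hat y$ is a translation $\psi(y)\in C$, and $\beta(y,z)=\psi(y)z$. It follows that $(\psi,K)$ is a Singer pair and that our action of $\GL(V)$ is the one in (\ref{Ehat}). As $\GL(V)=\SL(V)V^*$, all $\hat g$ lie in $G$. By Theorem~\ref{Tlin}, $D$ is a Singer extension with group $L$.

5. (The full group) The stabilizer in $L$ of the point 1 is $\ker\phi$. It is a non-central normal subgroup of the maximal subgroup $L_K$, so its normalizer in $L$ is $L_K$. This has two consequences. First, if $K=W$, then $L$ is transitive and its centralizer is isomorphic to a subgroup of $L_K/\ker\phi\cong W$. So there is no other component. Second, the doubly transitive action of $T$ is determined by the action of $L$ on the points, without reference to $C$.

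Let $g\in G$. Steps 1--4 apply equally to $gCg^{-1}$. So $C$ and $gCg^{-1}$ both normalize $L$. They induce on $T$ two Singer subgroups of the same group $\PGL(m,Q)$, or two Sylow 11-subgroups of $\PSL(2,11)$. These are conjugate under $T$, because $\PGL(m,Q)$ is the product of $T$ and a Singer subgroup. Hence there is an $e\in\mathcal E=L_1\cdots L_r$ such that $C$ and $\tilde C=egC(eg)^{-1}$ induce the same group of automorphisms on every $L_i$.

The group $X=\langle C,\tilde C\rangle$ induces an abelian group on $\mathcal E$. By Theorem~\ref{Tp} and the remark after it, the Fitting subgroup $F$ of $G$ has a solvable automorphism group. As the centralizer of $\mathcal EF$ is abelian, $X$ is solvable. By Theorem~\ref{Tsolv}, $\tilde C=C$. So $eg\in\Gst$, and $G=\mathcal E\Gst$.
\end{IEEEproof}

\section{Classical parameters}\label{Spar}
We say that $D$ has {\em classical parameters\/} if $v=(q^d-1)/(q-1)$ and $n=q^{d-2}$, where $d\ge3$ and $q$ is a power of a prime $p$. In this case we can say more.

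\begin{theorem}\label{Tpar}
Let $D$ have classical parameters, with $q^d=p^\nu$. Suppose that at least one of the following holds: $p$ is odd; $\nu$ is even; $\nu$ is prime; every multiplier of $D$ is a power of $p$. Then $D$ is non-standard if and only if $D$ or its complement is a GMW difference set, and in that case $G$ has exactly one component.
\end{theorem}
\begin{IEEEproof}
By Theorem~\ref{Tmain}, it suffices to exclude Paley extensions and proper Singer extensions. We identify multisets with their multiplicity functions. By Parseval's identity, the variance $\Var(f)$ of a function on a finite abelian group is proportional to $\sum_{\chi\ne1}|\chi(f)|^2$.

1. (Paley extensions) Let $D$ be as in (\ref{Epaley}), with $k\le v/2$. For a character $\chi$ of $K$, put $e_i=\chi(E_i)$. Then $n=3|e_1-e_0|^2$, and $\chi=1$ shows that $p=3$. For $\chi\ne1$ we also have $n=|5e_1+6e_0|^2$, and so $|e_1|^2=3|e_0+e_1|^2$. Let $\delta$ be the mean of the integer-valued function $E_0+E_1$ on $K$. Then
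\[ 3(\delta-\delta^2)\le3\Var(E_0+E_1)=\Var(E_1)\le\delta. \]
So $\delta\ge2/3$ and $k\ge5\delta|K|\ge10v/33$. Since $k<v/q$, we get $q=3$. Now $11\mid v$ gives $5\mid d$, and hence $121\mid v$. This is impossible, as $H\times K$ is cyclic.

2. ($\psi$ is injective) Let $D$ be as in (\ref{Eext}), with $u=|K:W|>1$. Put $w=|W|$ and $t=(Q-1)/w$. By (\ref{E2}), $n=Q^{m-2}s^2$ for a positive integer $s$. If $m=2$, then $w>1$ by Lemma~\ref{Lflat}, and (\ref{E1}) gives $Q\mid n$. So in all cases $Q$ and $s$ are powers of $p$.

Let $A\subseteq K/W$ be the image of $E_0$ as a set, let $B$ be the image of $E_1$ as a multiset, and put $Y=A+tB$. For a non-trivial character $\chi$ of $K/W$, write $a=\chi(A)$ and $y=\chi(Y)$. Then (\ref{E2}) and (\ref{E3}) become
\begin{equation}\label{Eay}
|Qa-y|=ts,\qquad|Q^my-Qa|=Q^{m/2}ts.
\end{equation}
Eliminating $ts$ gives $|a|^2=Q^{m-2}|y|^2$. In particular $a$ and $y$ are non-zero, and
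\[ \sum_{i,j}(A_i-A_j)^2=Q^{m-2}\sum_{i,j}(Y_i-Y_j)^2>0. \]
Suppose that $t>1$. Since $Y\equiv A\pmod t$, we have $|Y_i-Y_j|\ge|A_i-A_j|$. So $m=2$ and equality holds throughout. Either $Y-A$ is constant, and $s=w|a|$, or $Y+A$ is constant, $t=2$, and $s=|a|(Q+1)/2$. As $|a|^2$ is an algebraic integer, $n=s^2$ has a factor greater than 1 that is prime to $p$. This is false, so $t=1$ and $v=(Q^m-1)u$.

3. (A primitive prime divisor) It follows that $\log_pQ^m\ge2$ is a proper divisor of $\nu$, so $\nu$ is composite. If $p^\nu=64$, then $(m,Q)=(3,2)$ and $n=2s^2$, whereas $n$ is 4 or 16. Otherwise, by Zsigmondy's theorem \cite{zsig}, there is a prime $\ell$ such that $p$ has order $\nu$ modulo $\ell$. This prime divides $u$.

The $\F_Q$-linear map $x\mapsto x^Q$ induces a multiplier $\psi(x)z\mapsto\psi(x)^Qz$, which is not the identity. It fixes an element of order $\ell$, so it is not a power of $p$.

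Suppose that $\nu$ is even, and let $\chi$ have order $\ell$. We use Turyn's self-conjugacy argument \cite{turyn}. Since $p^{\nu/2}\equiv-1\pmod\ell$, complex conjugation fixes every prime ideal over $p$ in the $\ell$th cyclotomic field. By (\ref{Eay}), $s$ divides both $Qa-y$ and $Q^my-Qa$. So it divides their sum $(Q^m-1)y$, and hence $y$. But by (\ref{Eay}), every conjugate of $y/s$ has absolute value at most $1/(Q^{m/2}-1)<1$. This contradicts $y\ne0$.

So $\nu$ is odd. Then $d$ and $v$ are odd, and $(Q^m-1)\mid v$ gives $p=2$. Thus all four hypotheses fail.
\end{IEEEproof}

\section{Discussion and conclusions}\label{Sdis}
We have shown that the automorphism group of a non-trivial cyclic difference set is generated by the translations, the multipliers, and the groups of its representations as a Singer or Paley extension. A Singer pair is determined by $m$, $Q$ and the image of one primitive element. So generators of $G$ can be found from $D$ by a number of direct tests that is polynomial in $v$. In particular, $D$ is standard unless $11\mid v$ and $n=3s^2$, or $(Q^m-1)/(Q-1)$ divides $v$ and $n=Q^{m-2}s^2$ for some admissible $m$ and $Q$.

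Theorem~\ref{Tmain} holds whether or not proper extensions exist, but we have not decided whether they do. For Singer extensions, this is the question whether (\ref{E1})--(\ref{E3}) can be solved with $K\ne W$. For $\lambda=1$, Ott's theorem already shows that a non-standard design is a Desarguesian plane. For classical parameters, Theorem~\ref{Tpar} leaves open only the case where $q^d=2^\nu$ with $\nu$ odd and composite, and $D$ has a multiplier that is not a power of 2. We expect that there are no proper extensions at all, in which case the list in Section~\ref{Sknown} is complete.

\end{document}
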